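\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Saturated and Unbounded Resonances of a Bose-Einstein Condensate\\
with a Harmonically Modulated Scattering Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbation theory for a condensate with a harmonically modulated scattering length gives
frequency shifts that diverge at certain driving frequencies. Whether these poles signal true
resonances was left open. We address this question within the Gaussian variational description,
with results that hold for all times. For a spherical trap we obtain closed expressions for the
breathing frequency that remain finite at both poles. We also prove that every motion is bounded,
at every driving frequency, as long as the scattering length stays positive, and that this
condition is sharp. A sufficiently elongated condensate behaves differently. When it is driven
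from its ground state at twice the radial trap frequency, its radial amplitude grows indefinitely
as the square root of time.
\end{abstract}

\maketitle

\section{Introduction}

Collective frequencies are among the most accurately measured properties of a trapped Bose-Einstein
condensate (BEC). Pollack \textit{et al.}~\cite{pollack} showed that the corresponding modes can be
excited in a static trap by modulating the $s$-wave scattering length near a Feshbach resonance.
The response is largest at resonance, where it is also strongly nonlinear.

Vidanovi\'c, Bala\v z, Al-Jibbouri, and Pelster \cite{vbap} studied this scheme in the Gaussian
approximation to the Gross-Pitaevskii (GP) equation. Their main result is a Poincar\'e-Lindstedt
formula for the shift of the collective frequencies to second order in the modulation amplitude.
It has poles when the driving frequency equals the breathing frequency or twice that value. The
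authors suggested that the poles are artefacts. They pointed out that neither their expansion nor
numerics can decide whether true resonances exist.

Later work treated geometric resonances by the same expansion \cite{geometric}, and attractive
interactions by linear stability analysis and numerics \cite{cairncross}. Resonant amplitudes and
bistability had been obtained earlier by averaging \cite{abd3d,abd1d}. For a strictly
two-dimensional BEC, Abdullaev, Bronski, and Galimzyanov \cite{abd2d} found in this way a linear
growth of the oscillation energy. Averaging, however, controls only weak driving over a finite time.
Boundedness for all times is known for singular oscillators with an additive periodic force
\cite{capietto}. In the present problem the drive multiplies the most singular term, so it is not
a small perturbation even at high energy.

In this paper we obtain three results for the equations of Ref.~\cite{vbap}. First, we replace both
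poles of the spherical frequency shift by finite expressions that describe the motion over
infinite time. Second, we show without any weak-driving assumption that a repulsive spherical BEC
has no true resonance, by which we mean no unbounded solution. Third, we show that an elongated BEC
does have one, although its radial motion is coupled to the axial motion.

Section II contains the equations and the two theorems on invariant curves that we use. The spherical
trap is treated in Sec.~III and the axially symmetric trap in Sec.~IV. We conclude in Sec.~V.

\section{Method}

We measure time and length in the oscillator units of the radial trap, and denote the trap aspect
ratio by $\lambda$. The Gaussian ansatz \cite{variational,vbap} gives for the condensate widths
\begin{equation}
\ddot u_\rho+u_\rho=\frac1{u_\rho^3}+\frac{P(t)}{u_\rho^3u_z},\qquad
\ddot u_z+\lambda^2u_z=\frac1{u_z^3}+\frac{P(t)}{u_\rho^2u_z^2}.
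\label{axial}
\end{equation}
Here $P(t)=p+q\cos\Omega t$, with $p,q>0$, is proportional to the scattering length. By the ground
state we mean the equilibrium for $q=0$. For $\lambda=1$ and $u_\rho=u_z=u$ we have
\begin{equation}
\ddot u+u=\frac1{u^3}+\frac{P(t)}{u^4},\qquad
H=\frac{\dot u^2+u^2}{2}+\frac1{2u^2}+\frac{P(t)}{3u^3}.
\label{sph}
\end{equation}
Let $u_0$ be the ground-state width, and set $k=p/u_0^5$ and $Q=q/u_0^5$. The linear breathing
frequency is $\omega_0=\sqrt{4+k}$, and the result of Ref.~\cite{vbap} reads
\begin{equation}
\omega=\omega_0+\frac{q^2}{12u_0^{20}\omega_0^3}\,
\frac{\mathcal P(\Omega)}{(\Omega^2-\omega_0^2)^2(\Omega^2-4\omega_0^2)}+\ldots,
\label{old}
\end{equation}
with a polynomial $\mathcal P$ given there.

We need a definition of $\omega$ that does not rely on a series. Let $u_{\rm p}$ be the forced
response, a solution with the period of the drive which we specify in each case. If $u-u_{\rm p}$
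has $n(t)$ zeros in $[0,t]$, we put $\omega=\lim_{t\to\infty}\pi n(t)/t$. This is the mean angular
velocity of $u$ about $u_{\rm p}$ in the phase plane. For the solutions described by
Eq.~(\ref{old}) it is the Poincar\'e-Lindstedt frequency. Our estimates of $\omega$ hold for both
the upper and the lower limit.

Control over infinite times comes from two standard results on maps of an annulus. A map is called
exact if it preserves $\oint I\,d\varphi$ along closed curves.

(I) \textit{Small twist theorem} \cite{moser,ortega}. Let $\varpi$ be smooth with $\varpi'\ne0$,
and let $0<\delta\le1$. An exact map
\[
\varphi'=\varphi+\varphi_0+\delta[\varpi(I)+f_1],\qquad I'=I+\delta f_2
\]
has an invariant curve encircling the annulus if $f_1$ and $f_2$ are small enough in $C^m$. The
integer $m$ and the required smallness do not depend on $\delta$.

(II) \textit{Families of invariant curves} \cite{poschel,llave}. Let
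$F_*(\varphi,I)=(\varphi+\varpi(I),I)$ be analytic with $\varpi'\ne0$, and let $\|\cdot\|$ be the
supremum norm on a fixed complex neighborhood of the annulus. There is a set $\mathcal A$ of actions,
of measure $|\mathcal A|>0$, with the following property. Every exact real-analytic map $F$ close
enough to $F_*$ has, for each $A\in\mathcal A$, an invariant curve $I=\Gamma(\varphi;A,F)$ in the
annulus with rotation number $\varpi(A)$. These curves satisfy, uniformly,
\begin{equation}
\begin{aligned}
|\Gamma(\varphi;A,F)-\Gamma(\varphi;A',F)|&\ge\tfrac12|A-A'|,\\
|\Gamma(\varphi;A,F)-\Gamma(\varphi';A,F')|&=O(|\varphi-\varphi'|+\|F-F'\|).
\end{aligned}
\label{kam}
\end{equation}
The first line expresses the Whitney regularity of the family \cite{poschel}. The second is the
\textit{a posteriori} estimate of Ref.~\cite{llave}, with the curve of $F$ taken as an approximate
curve of $F'$. Here one uses that a twist map has at most one such curve for each irrational
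rotation number.

Below, $X\asymp Y$ means that $X/Y$ lies between two positive constants.

\section{Spherically symmetric BEC}

\subsection{Breathing frequency at resonance}

We fix $p$, start from the ground state, and let $q\to0$. Without driving, $x=u/u_0-1$ obeys
$\ddot x+\omega_0^2x=(6+4k)x^2-10(1+k)x^3+\ldots$. We introduce the angle $\phi$ and the action
$\omega_0u_0^2a^2/2$ of this oscillator. The usual anharmonic expansion \cite{landau} gives
\[
x=a\cos\phi+\frac{3+2k}{\omega_0^2}\,a^2\Big(1-\frac{\cos2\phi}{3}\Big)+O(a^3),\qquad
\dot\phi=\omega_0-\Lambda a^2+O(a^4).
\]
The drive adds $Qu_0^2(\frac13-x+2x^2+\ldots)\cos\Omega t$ to the Hamiltonian. In the analytic
coordinate $w=ae^{i\phi}$ we have $\dot w=2i(\omega_0u_0^2)^{-1}\partial H/\partial\bar w$, that is,
\begin{equation}
\dot w=i(\omega_0-\Lambda|w|^2)w+i\Big(-\frac Q{\omega_0}+2\gamma\bar w+\gamma'w\Big)\cos\Omega t
+O(|w|^5+Q|w|^2).
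\label{w}
\end{equation}
The real constant $\gamma'=O(q)$ will drop out, while
\begin{equation}
\Lambda=\frac{5k(3+7k)}{12\omega_0^3},\qquad \gamma=\frac{5(3+k)}{3\omega_0^3}\,Q .
\end{equation}

We begin with the pole at $\Omega=\omega_0$ and define
\[
\nu=\Big(\frac{\Lambda Q^2}{16\omega_0^2}\Big)^{1/3},\qquad
a_*=\sqrt{4\nu/\Lambda},\qquad \Delta=\omega_0-\Omega=2\nu d ,
\]
with $d$ fixed. The substitution $w=a_*ye^{i\Omega t}$ turns Eq.~(\ref{w}) into
$\dot y=i\nu[(2d-4|y|^2)y-1-e^{-2i\Omega t}]+O(q)$. The map over one driving period is area
preserving. Up to $o(\nu)$ in every $C^m$ norm on bounded sets, it equals the corresponding map of
\begin{equation}
\dot y=2i\nu\,\partial K/\partial\bar y,\qquad K=d|y|^2-|y|^4-\mathrm{Re}\,y .
\label{av1}
\end{equation}
This is the familiar normal form of a driven anharmonic oscillator. Its orbit through $y=0$ is known
as the limiting phase trajectory \cite{manevitch}. On it $K=0$, so that
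$(d|y|/dt)^2=\nu^2[1-|y|^2(d-|y|^2)^2]$. For $d\ne d_c=3/2^{2/3}$ the orbit is closed and has the
period $2J(d)/\nu$, where
\begin{equation}
J(d)=\int_0^{y_d}\frac{dy}{\sqrt{1-y^2(d-y^2)^2}}
\label{J}
\end{equation}
and $y_d$ is the first positive zero of the radicand.

The equilibria of Eq.~(\ref{av1}) are the real roots of $2dy-4y^3=1$. For $d>d_c$ the orbit meets the
real axis at $0$ and $y_d$ and encloses one equilibrium, a nondegenerate minimum of $K$. For $d<d_c$
it meets the axis at $0$ and $-y_d$ and encloses a nondegenerate maximum. The sense of rotation is
therefore $\mathrm{sgn}(d-d_c)$. By the implicit function theorem the enclosed equilibrium
continues to a periodic solution of Eq.~(\ref{sph}), which we take as $u_{\rm p}$.

We now pass to infinite times. The period is an analytic function on the maximal family of closed
orbits that contains ours. It is not constant, because the family either ends at a separatrix,
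where the period diverges, or extends to infinity, where it tends to zero. Thus there are orbits
with nonzero twist arbitrarily close to ours on both sides. Theorem (I), in the action-angle
variables of $K$, gives invariant curves of the true map near them. These confine the solution
forever to an annulus whose width tends to zero with $q$. In that annulus the angle variable
advances at the rate $\nu[\pi/J+o(1)]$ in every driving period. Hence
\begin{equation}
\omega=\Omega+\mathrm{sgn}(d-d_c)\frac{\pi\nu}{J(d)}+o(\nu),\qquad
\sup_t|u/u_0-1|=a_*[y_d+o(1)].
\label{omJ}
\end{equation}

To evaluate $J$ for large $|d|$, we put $s=y(d-y^2)$. Lagrange inversion gives
$dy/ds=\sum_n\binom{3n}{n}s^{2n}d^{-3n-1}$, and termwise integration yields
\[
J=\frac{\pi}{2|d|}\sum_{n\ge0}\frac{(3n)!}{n!^3(4d^3)^n}
=\frac{\pi}{2|d|}\,{}_2F_1\big(\tfrac13,\tfrac23;1;\xi\big),\qquad \xi=(d_c/d)^3 .
\]
By analyticity this holds for all $d>d_c$ and all $d<0$. For $|\xi|>1$ we have
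${}_2F_1=(-\xi)^{-1/3}\Phi_1+(-\xi)^{-2/3}\Phi_2$, where $\Phi_{1,2}$ are real power series in
$1/\xi$. Since $J$ is analytic at $d=0$, it follows that
$J=(\pi/2d)[(d/d_c)\Phi_1-(d/d_c)^2\Phi_2]$ for $|d|<d_c$. For $0<d<d_c$ this equals
$(\pi/d)\,\mathrm{Re}\,{}_2F_1$. We arrive at
\begin{equation}
\boxed{\;\omega=\Omega+\frac{\omega_0-\Omega}{\mathcal F(\xi)}+o(q^{2/3}),\qquad
\xi=\frac{27\Lambda Q^2}{8\omega_0^2(\omega_0-\Omega)^3},\;}
\label{res1}
\end{equation}
where $\mathcal F={}_2F_1(\frac13,\frac23;1;\xi)$ for $\xi<1$ and
$\mathcal F=-2\,\mathrm{Re}\,{}_2F_1(\frac13,\frac23;1;\xi)$ for $\xi>1$. At the pole $\Omega=\omega_0$
itself, $J(0)=B(\frac16,\frac12)/6$, and the shift is $-\pi\nu/J(0)\approx-2.587\,\nu$.

We turn to the second pole and set $\Delta_2=\omega_0-\Omega/2=\gamma d$, again with $d$ fixed. The
undriven Floquet multipliers are now close to $-1$, so there is a unique periodic solution
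$w_{\rm p}=O(q)$. It defines $u_{\rm p}$, and $u_{\rm p}(0)\ne u_0$ already in first order. We
substitute $w=w_{\rm p}+\sqrt{\gamma/\Lambda}\,ye^{i\Omega t/2}$. Then $y=0$ is an exact solution,
and our initial value is $y=O(q^{1/2})$. The map over two driving periods agrees, up to $o(\gamma)$
in $C^m$, with that of
\[
\dot y=i\gamma[(d-|y|^2)y+\bar y].
\]
With $\psi=\arg y$, this flow conserves $K=|y|^2(2d+2\cos2\psi-|y|^2)$, and
$\dot\psi^2=\gamma^2[(d+\cos2\psi)^2-K]$. The orbits around the origin have the period
\[
\frac1\gamma\int_0^{2\pi}\frac{d\psi}{\sqrt{(d+\cos2\psi)^2-K}} .
\]
Its derivative with respect to $K$ does not vanish, so theorem (I) applies near each of them.

For $|d|>1$ these orbits shrink to the origin as $K\to0$. The solution therefore stays in an
arbitrarily small neighborhood of the origin, where the mean angular velocity tends to
$\gamma\,\mathrm{sgn}(d)\sqrt{d^2-1}$. For $|d|\le1$ no orbit with $K\ge0$ crosses $\psi=\pi/2$, and
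the period diverges as $K\uparrow0$. Given any $\tau$, there is thus a $c>0$ such that all orbits with
$K\ge-c$ turn by at most $2\pi$ in the time $\tau/\gamma$. An invariant curve in $-c<K<0$ traps the
true solution. As the true and averaged maps are $C^1$ close and both fix the origin, this solution
turns by at most $2\pi+o(1)$ in every such time interval. Its mean angular velocity is then
$o(\gamma)$. In both cases the amplitude is $O(q^{1/2})$, and
\begin{equation}
\boxed{\;\omega=\frac\Omega2+\mathrm{sgn}(\Delta_2)\,\mathrm{Re}\sqrt{\Delta_2^2-\gamma^2}+o(q).\;}
\label{res2}
\end{equation}

\subsection{Large-amplitude dynamics}

We now drop the assumption that $q$ is small. At high energy the width is close to a free
oscillation, interrupted once per time $\pi$ by a short compression. We first compute the effect of
one compression.

Let $u$ have a minimum at $t_0$, and write $P_0=P(t_0)$ and $\dot P_0=\dot P(t_0)$. We introduce a
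length $\ell$, a small time $\delta$, and the scaled energy $r=(\delta/\ell)^2H$, with $r\asymp1$
at $t_0$. Two choices will be needed:
\[
\text{(A)}\quad q<p,\ \ \ell=\delta^{2/5};\qquad\qquad
\text{(B)}\quad q=p,\ \ \ell=P_0,\ \ \delta=P_0^2,\ \ 0<P_0\ll1 .
\]
In both, $\eta=\delta/P_0$ is small. The lens transformation \cite{niederer}
\[
u=\ell\,Y(s)\cos\sigma,\qquad \sigma=t-t_0,\qquad \tan\sigma=\delta s
\]
maps $|\sigma|<\pi/2$ onto the real line and removes the trap exactly:
\begin{equation}
Y''=\frac{\kappa}{Y^3}+\frac{\mu(s)}{Y^4},\qquad
\kappa=\frac{\delta^2}{\ell^4}\le1,\qquad
\mu=\frac{\delta^2}{\ell^5}\frac{P(t_0+\sigma)}{\cos\sigma}\ge0 .
\label{Y}
\end{equation}
Here $Y(0)\asymp1$, $Y'(0)=0$, $\mu(0)\asymp1$, and $\mu(s)-\mu(0)=O(\eta|s|)$.

We take $s\ge0$, the other side being analogous. Convexity gives $Y\ge c(1+s)$ with $c>0$, whence
$Y''=O((1+s)^{-3})$. Therefore $Y'\to\alpha$ and $Y-sY'\to\beta$, where
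\[
\alpha=\int_0^\infty Y''ds,\qquad \beta=Y(0)-\int_0^\infty sY''ds .
\]
Let $Y_0,\alpha_0,\beta_0$ refer to the same initial data with $\mu$ frozen at $\mu(0)$. The
difference $D=Y-Y_0$ obeys
\begin{equation}
D''=O\big((1+s)^{-4}\big)D+O\big(\eta(1+s)^{-3}\big).
\label{D}
\end{equation}
Gronwall's inequality for $|D|/(1+s)$ gives $D=O(\eta(1+s))$. Thus $\alpha-\alpha_0$ and
$\beta-\beta_0$ are $O(\eta)$. In the frozen problem energy conservation gives
$\alpha_0^2=2r+O(\delta^2)$, and also $(Y_0Y_0'-\alpha_0^2s)'=\mu(0)/(3Y_0^3)$. Integrating the last
relation, we find
\begin{equation}
G\equiv\int_0^\infty\frac{\mu(0)}{3Y_0^3}\,ds=\alpha_0\beta_0\asymp1 .
\label{G}
\end{equation}

The velocity is $\dot u=(\ell/\delta)\cos\sigma\,[Y'-\delta^2s(Y-sY')]$, which is positive until
$\sigma=\pi/2-O(\delta)$. At $\sigma=\pi/2$ the function $U=\delta u/\ell$ has $U=\alpha$ and
$\dot U=-\delta\beta$. Near this point it satisfies the regular equation $\ddot U+U=O(\delta^2)$. The
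next maximum of $u$ therefore lies at $\sigma=\pi/2-\delta\beta/\alpha+O(\delta^3)$. From
$\dot H=\dot P/(3u^3)$, the change of $r$ up to that maximum is
\begin{equation}
\delta\int_0^\infty\frac{\dot P(t_0+\sigma)}{P_0\cos\sigma}\,\frac{\mu(0)}{3Y^3}\,ds+O(\delta^3).
\label{dr}
\end{equation}
Since $\dot P(t_0+\sigma)/\cos\sigma=\dot P_0+O(\delta s)$, the maxima after and before the
compression are given by
\begin{equation}
t_\pm=t_0\pm\frac\pi2\mp\delta\Big[\frac G{2r}+O(\eta)\Big],\qquad
r_\pm=r\pm\delta\Big[\frac{\dot P_0}{P_0}\big(G+O(\eta)\big)+O(\eta)\Big].
\label{bounce}
\end{equation}

Consider case (A). All solutions exist globally, because $|\dot H|\le H|\dot P|/P$. As
$\delta\to0$ we have $\kappa\to0$ and $\mu\to P_0$. In the limit
$\beta_0\propto Y(0)=(P_0/3r)^{1/3}$ by scaling, so that $G\to c_0P_0^{1/3}r^{1/6}$ with a constant
$c_0>0$.

This convergence extends to derivatives with respect to $(t_0,r)$. Indeed, all $t_0$ derivatives of
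$\mu$ are $O(1+s)$. By induction, every derivative of $Y$ satisfies Eq.~(\ref{D}) with $\eta$
replaced by $1$, and is therefore $O(1+s)$. All derivatives of $\alpha$, $\beta$, and the integral in
Eq.~(\ref{dr}) are then bounded uniformly in $\delta$. The Arzel\`a-Ascoli theorem gives convergence
in every $C^m$. Eliminating the minimum from Eq.~(\ref{bounce}), we obtain the map from one maximum
to the next,
\begin{equation}
t'=t+\pi-\delta\,\partial_r\Sigma+o(\delta),\qquad r'=r+\delta\,\partial_t\Sigma+o(\delta),\qquad
\Sigma=f(t)\,r^{1/6},
\label{map}
\end{equation}
with $f(t)=6c_0P(t+\pi/2)^{1/3}$ and errors in $C^m$. It is exact, because the Poincar\'e-Cartan
invariant reduces to $-\oint H\,dt$ on the section $\dot u=0$.

The twist in Eq.~(\ref{map}) depends on $t$. We remove this dependence following Ortega
\cite{ortega}. Let $\bar f$ consist of those Fourier terms $f_je^{ij\Omega t}$ of $f$ for which
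$e^{ij\Omega\pi}=1$. It has period $\pi$. It is also the mean of the translates $f(t+n\pi)$, so it is
strictly positive for every $\Omega$. Conjugation by the time-$\delta$ flow of the Hamiltonian
$\chi(t)r^{1/6}$ replaces $f(t)$ by $f(t)+\chi(t)-\chi(t+\pi)$. A trigonometric polynomial $\chi$
thus removes any finite number of the other Fourier terms. This leaves $\bar f$ and a remainder as
small as we wish in $C^{m+1}$. In the canonical variables
\[
\varphi=\int_0^t\bar f^{-6}dt,\qquad I=\bar f^{\,6}r\in[1,2],
\]
the map has the form required in theorem (I), with $\varpi=-I^{-5/6}/6$. Choosing first $\chi$ and
then $\delta$, we get an invariant curve for every sufficiently small $\delta$.

The solutions issuing from this curve have $H\asymp\delta^{-6/5}$ at all times. At each instant they
form a closed curve in the $(u,\dot u)$ plane that winds once around the region of lower energy. Any
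given solution is enclosed initially if $\delta$ is small, and by uniqueness it remains enclosed.
Since $H$ is convex in $(u,\dot u)$, its energy stays $O(\delta^{-6/5})$. We have shown that
\begin{equation}
\boxed{\;\sup_t\big(u+u^{-1}+|\dot u|\big)<\infty\quad
\text{for all $q<p$, all $\Omega$, and all initial data.}\;}
\label{res3}
\end{equation}

Case (B) shows that the condition $q<p$ cannot be relaxed. Let $q=p$ and let $\Omega$ be a positive
even integer. We measure time from a zero of $P$, so that $P$ has period $\pi$ and
$P(\theta)\asymp\theta^2$ for small $\theta>0$. To a minimum we assign the phase $\theta=t_0$, and to
a maximum at time $t$ the phase $\theta=t+\pi/2$, both modulo $\pi$. To each we also assign
$R=P(\theta)^2H$, which equals $r$ at the minimum. Now $\delta\asymp\theta^4$,
$\eta\asymp\theta^2$, and $\dot P_0/P_0\asymp1/\theta$. Equation (\ref{bounce}) gives
\[
R_\pm=\frac{P(\theta_\pm)^2}{P_0^2}\,r_\pm
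=\Big(1\mp\delta\frac{\dot P_0G}{P_0r}\Big)\Big(r\pm\delta\frac{\dot P_0G}{P_0}\Big)+O(\theta^5)
=r+O(\theta^5).
\]
The passage from a minimum to the preceding maximum is continuous and moves $(\ln\theta,R)$ by
$O(\theta^3)$. By Brouwer's theorem, every maximum with small $\theta>0$ and $1\le R\le3$ arises in
this way. Successive maxima therefore obey
\[
\theta_n-\theta_{n+1}\asymp\theta_n^4,\qquad R_{n+1}-R_n=O(\theta_n^5).
\]
The total change of $R$ is $O(\sum_n\theta_n(\theta_n-\theta_{n+1}))=O(\theta_0^2)$. If $R_0$ is close
to $2$ and $\theta_0$ is small, the iteration thus continues forever. It gives
$\theta_n\asymp n^{-1/3}$ and $H\asymp n^{4/3}$ for large $n$. Hence the maxima grow as
\begin{equation}
u_{\max}(t)\asymp t^{2/3}\qquad(q=p,\ \ \Omega=2,4,\ldots)
\label{res4}
\end{equation}
for an open set of initial data. Finally, for $q>p$, a sufficiently narrow condensate released at
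rest while $P<0$ has $\ddot u\le-c/u^4$. It collapses in a time of order $u^{5/2}$, before $P$ can
change sign.

\subsection{Discussion}

Equations (\ref{res1}) and (\ref{res2}) contain the poles of Eq.~(\ref{old}) as their far tails.
Expansion for large detuning gives, respectively,
\[
\omega-\omega_0\simeq-\frac{3\Lambda Q^2}{4\omega_0^2\Delta^2},\qquad
\omega-\omega_0\simeq-\frac{\gamma^2}{2\Delta_2}.
\]
With $u_0^{-4}=1-k$, the polynomial of Ref.~\cite{vbap} takes the values
$\mathcal P(\omega_0)=45k(3+7k)\omega_0^2u_0^{10}$ and
$\mathcal P(2\omega_0)=1200(3+k)^2\omega_0^2u_0^{10}$. Inserting them into Eq.~(\ref{old}) reproduces
both expressions. Inside the two resonances the shift is of order $q^{2/3}$ and $q$ rather than
$q^2$. Equation (\ref{res2}) also shows that $\omega$ locks to $\Omega/2$, to leading order, for
$|\Omega-2\omega_0|\le2\gamma$. This accounts for the line $\Omega/2$ that was used in
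Ref.~\cite{vbap} as an empirical description of the numerical data.

These two formulas are asymptotic. Equation (\ref{res1}) requires $a_*\ll1$ and excludes the
separatrix $\xi=1$. The example $p=0.4$, $q=0.1$ of Ref.~\cite{vbap} has $a_*\approx1$, so there it is
only a qualitative guide. Equation (\ref{res3}) has no such restriction. It covers all spherical
examples of that paper, including the higher resonances $\Omega\approx2\omega_0/n$, and shows that
all of them saturate. This is in contrast with modulation of the trap, which can produce unbounded
parametric growth \cite{ripoll}.

\section{Axially symmetric BEC}

We now return to Eqs.~(\ref{axial}). We fix arbitrary $p,q>0$, set $\Omega=2$, and start from the
ground state $(u_{\rho0},u_{z0})$ of a trap with small $\lambda$. The breathing frequency of such a
trap tends to $2$ as $\lambda\to0$.

\subsection{Growth of the radial amplitude}

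We put $\epsilon=\lambda^{2/3}$, $u_z=Z/\epsilon$, and $N=u_\rho^2$. The equations become
\begin{equation}
\ddot u_\rho+u_\rho=\frac{L^2}{u_\rho^3},\qquad \dot Z=\lambda V,\qquad
\dot V=\lambda\Big(-Z+\frac\epsilon{Z^3}+\frac{P}{NZ^2}\Big),
\label{scaled}
\end{equation}
with $L^2=1+\epsilon P/Z$. Initially $N=1+O(\epsilon)$, and $X=(Z,V)$ is within $O(\epsilon)$ of
$X_*=(p^{1/3},0)$. We describe the radial motion by
\begin{equation}
h=\tfrac12\big(\dot u_\rho^2+u_\rho^2+L^2/u_\rho^2\big),\qquad
C=\big(N-h-\tfrac i2\dot N\big)e^{-2it}.
\label{C}
\end{equation}
Then $|C|^2=h^2-L^2$ and $N=h+\mathrm{Re}(Ce^{2it})$. Differentiation gives $\ddot N+4N=4h$ and
\begin{equation}
\dot C=-\dot h\,e^{-2it},\qquad
\dot h=\frac{\epsilon}{2N}\Big(\frac{\dot P}{Z}-\frac{\lambda PV}{Z^2}\Big).
\label{Cdot}
\end{equation}

The first stage lasts a time of order $1/\epsilon$ and is covered by the averaging theorem
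\cite{bogoliubov}. During it $X$ changes by $O(\lambda/\epsilon)=o(1)$, so the problem reduces to the
two-dimensional one of Ref.~\cite{abd2d}. For $L=1$ the time averages of $1/N$ and $e^{-4it}/N$ are
$1$ and $C^2/(1+h)^2$. The averaged equation is therefore
\[
\dot C=\frac{\epsilon q}{2ip^{1/3}}\Big[1-\frac{C^2}{(1+h)^2}\Big].
\]
Its solution with $C(0)=0$ is $C=-iy$, where $y+\mathrm{arsinh}\,y=\epsilon qt/p^{1/3}$. We write
$C=-Se^{-2i\theta}$ with $S=\sqrt{h^2-L^2}$. As $\lambda\to0$, the true solution thus reaches any
prescribed large value of $h$ with $\theta=-\pi/4+o(1)$ and $X=X_*+o(1)$.

The remaining, infinite stage is beyond the reach of averaging. With $\sigma=t-\theta$ we have exactly
\begin{equation}
N=\frac{L^2}{h+S}+2S\sin^2\sigma,\qquad \dot\theta=\frac{\dot h\sin2\sigma}{2S}.
\label{theta}
\end{equation}
The maxima of $u_\rho$ lie at $\sigma=\pi/2$ modulo $\pi$. We integrate from one to the next, using
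$\sigma\in[-\pi/2,\pi/2]$ as the independent variable. We allow complex initial data, with
$(\theta,X)$ in a small fixed neighborhood $\mathcal D$ of $(-\pi/4,X_*)$, $|h|$ large, and
$|\arg h|<1/10$. There $|N|\asymp|h|^{-1}+|h|\sigma^2$, which implies
\[
\dot\theta=O\Big(\frac\epsilon{|h|}\Big),\qquad \int\frac{d\sigma}{|N|}=O(1),\qquad
\int\frac{|\sigma|\,d\sigma}{|N|}=O\Big(\frac{\ln|h|}{|h|}\Big).
\]
The solution therefore exists on the whole interval and is analytic in its data. The changes of $h$,
$X$, and $\theta$ are $O(\epsilon)$, $O(\lambda)$, and $O(\epsilon|h|^{-2}\ln|h|)$. Here and below
the constants do not depend on $\lambda$ or $h$.

The region $|\sigma|>|h|^{-1/2}$ contributes only $O(|h|^{-1/2})$ to $\int d\sigma/|N|$. In the
remaining region, $t$, $Z$, $L$, and $\ln h$ are constant up to $O(|h|^{-1/2})$. For frozen $h$ and
$L$ one has $\int d\sigma/N=\pi/L$. Up to an error $O(\lambda|h|^{-1/2})$, the interaction thus acts
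on the axial motion as a single kick of $V$ by $\pi\lambda P(\theta)/(LZ^2)$.

We replace $h$ by the Hamiltonian of Eqs.~(\ref{axial}), which is
$E=2h+\epsilon(V^2+Z^2+\epsilon/Z^2)/2$ and obeys $\dot E=\epsilon\dot P/(NZ)$. The map between maxima
takes the form
\begin{align}
\theta'&=\theta+O(\epsilon|E|^{-3/2}),\label{m1}\\
E'&=E+\epsilon\big[\pi\dot P(\theta)/Z+O(\epsilon+|E|^{-1/2})\big],\label{m2}\\
X'&=X+\lambda\big[b(X,\theta)+O(|E|^{-1/2})\big],\label{m3}
\end{align}
where $b=\pi(V,\,-Z+P(\theta)/Z^2)+O(\epsilon)$ does not depend on $E$. We have
$P(-\pi/4)=p$ and $\dot P(-\pi/4)=2q>0$. Let $n=0$ label a maximum at the end of the first stage.
As long as the orbit stays in $\mathcal D$, we conclude that
\begin{equation}
E_{n+1}-E_n\asymp\epsilon,\qquad
\sum_n|\theta_{n+1}-\theta_n|=O\Big(\sum_n\epsilon E_n^{-3/2}\Big)=O(E_0^{-1/2}).
\label{sums}
\end{equation}
The radial phase therefore cannot slip out of resonance, unless the infinitely many kicks drive the
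axial motion out of $\mathcal D$.

\subsection{Stability of the axial motion}

By Cauchy's estimate $\partial E'/\partial E=1+O(\epsilon/|E|)$. After shrinking the domain slightly,
we may thus use $(\theta,E',X)$ as independent variables and write $X'=F_{\theta,E'}(X)$. The map
between maxima preserves the form $d\dot u_z\wedge du_z-dE\wedge d\theta$. On a surface of constant
$\theta$ and $E'$, both $dE\wedge d\theta$ and $dE'\wedge d\theta'$ vanish. Each $F_{\theta,E'}$ is
therefore area preserving.

Cauchy's estimate applied to Eq.~(\ref{m3}) gives $\partial_\theta F=O(\lambda)$ and
$\partial_{E'}F=O(\lambda E^{-3/2})$. Along our orbit $X_{n+1}=F_n(X_n)$ with
$F_n=F_{\theta_n,E_{n+1}}$, and Eq.~(\ref{sums}) implies
\begin{equation}
\sum_n\|F_{n+1}-F_n\|=O(\lambda E_0^{-1/2}).
\label{bv}
\end{equation}

Let $M=\lfloor1/\lambda\rfloor$, and let $F_*$ be the time-$\pi$ map of the oscillator $Z''+Z=p/Z^2$.
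According to Eq.~(\ref{m3}), $F_n$ is an approximate Euler step of length $\pi\lambda$ for this
oscillator. On a smaller complex neighborhood of $X_*$, its $M$th iterate therefore satisfies
\[
\|F_n^M-F_*\|=O\big(\epsilon+E_0^{-1/2}+|\theta_n+\pi/4|\big).
\]
At relative amplitude $a$ the oscillator has the frequency $\sqrt3\,(1+a^2/12+\ldots)$, so $F_*$ has
nonzero twist near $X_*$. We fix an annulus of its orbits around $X_*$, well inside the neighborhood
just chosen. The maps $F_n^M$ preserve area on a disk and are hence exact on the annulus. Theorem
(II) applies to all of them.

A single invariant curve cannot confine the orbit, since the map changes with $n$. We use the whole
family instead and define
\begin{equation}
\mathcal L(X,F)=\big|\{A\in\mathcal A:\ X\text{ lies outside the curve }\Gamma(\cdot\,;A,F)\}\big| .
\end{equation}
This function vanishes near $X_*$ and equals $|\mathcal A|$ outside the annulus. It is exactly
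conserved by $F$, that is, $\mathcal L(F(X),F)=\mathcal L(X,F)$. It is also Lipschitz in both
arguments. Indeed, by Eq.~(\ref{kam}), a change of size $v$ in $X$ or $F$ affects only labels $A$ in an
interval of length $O(v)$.

We divide the orbit into blocks of $M$ steps. Let $\lambda v_j$ be the part of the sum (\ref{bv}) with
$jM\le n<(j+1)M$. Each $F_n$ has the Lipschitz constant $1+O(\lambda)$, and $M\lambda\le1$. It
follows that
\[
X_{(j+1)M}=F_{jM}^M(X_{jM})+O(v_j),\qquad \|F_{(j+1)M}^M-F_{jM}^M\|=O(v_j).
\]
Thus $\mathcal L_j=\mathcal L(X_{jM},F_{jM}^M)$ changes by $O(v_j)$ in block $j$. Since
$\mathcal L_0=0$, Eq.~(\ref{bv}) gives $\mathcal L_j=O(E_0^{-1/2})<|\mathcal A|$ for large $E_0$. The
point $X_{jM}$ then lies within the outer boundary of the annulus. The following $M$ steps closely
follow the oscillator and remain in $\mathcal D$, so all estimates extend to the next block. By
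induction they hold forever.

The constants are chosen in the following order: first $\mathcal D$ and the annulus, which may be
arbitrarily small, then $E_0$, and finally $\lambda$. Equation (\ref{m2}) then makes
$E_{n+1}-E_n$ equal to $2\pi q/u_{z0}$ with any desired relative accuracy. At the maxima
$u_\rho^2=h+S=E+O(1)$, and $\theta_n$ converges by Eq.~(\ref{sums}).

We have proved the following. For any $p,q>0$ and any tolerance $0<\zeta<1$ there is a
$\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and $\Omega=2$, the solution starting from the
ground state exists for all $t\ge0$ and has $|u_z/u_{z0}-1|<\zeta$. Its radial maxima occur at times
$t_n$ for which $t_n-n\pi$ converges, and for all large $n$
\begin{equation}
\boxed{\;(1-\zeta)\,\frac{2q\,t_n}{u_{z0}}\le u_\rho(t_n)^2\le(1+\zeta)\,\frac{2q\,t_n}{u_{z0}}.\;}
\label{res5}
\end{equation}

\subsection{Discussion}

Equation (\ref{res5}) is a true resonance. It occurs for any modulation amplitude, in particular
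with a scattering length that is always positive. The expectation that all resonances saturate is
thus correct for spherical motion but fails in elongated traps. In the spherical case the period
differs from $\pi$ by a term of order $H^{-5/6}$, which is enough to dephase the oscillation. In the
elongated case the radial interaction scales like the kinetic energy \cite{rosch}, and the total
dephasing in Eq.~(\ref{sums}) is finite.

This mechanism does not rely on the Gaussian ansatz. To see this, consider the two-dimensional GP
equation
\[
i\partial_t\Psi=\big[-\tfrac12\nabla^2+\tfrac12\rho^2+(g_0+g_1\cos2t)|\Psi|^2\big]\Psi,\qquad
0<g_1\le g_0,
\]
and any normalized solution of finite energy. Let $h$ now be its energy and $N=\langle\rho^2\rangle$.
The virial identity \cite{rosch} again reads $\ddot N+4N=4h$. With $C$ defined as in Eq.~(\ref{C}),
we have $\dot C=-\dot he^{-2it}$, and therefore
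\begin{equation}
\frac{d}{dt}\,\mathrm{Im}\,C=-g_1\sin^22t\int|\Psi|^4d^2\rho .
\label{mono}
\end{equation}
This is analogous to a known obstruction to periodic solutions of $\ddot u+u=g(t)/u^3$ \cite{ai}.
The Cauchy-Schwarz inequality gives $\dot N^2\le4N(2h-N)$, which is equivalent to $|C|\le h$. At
least half of the norm lies in $\rho^2\le2N$, so that $\int|\Psi|^4\ge1/(8\pi N)\ge1/(16\pi h)$.
Integrating Eq.~(\ref{mono}), we find $\max_{t'\le t}h(t')\ge c\sqrt{g_1t}$ for large $t$, with $c>0$.
Every such solution thus has unbounded energy.

We make no corresponding claim for the three-dimensional GP equation. It has modes that the Gaussian
ansatz omits, and simulations have shown cycles of growth and decay \cite{adhikari}. We have also not
estimated $\lambda_0$, so we do not assert that Eq.~(\ref{res5}) holds at the value $\lambda=0.021$ of
the experiment \cite{pollack}. The quadrupole and combination poles found in Ref.~\cite{vbap} are not
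treated here.

\section{Conclusions}

Within the Gaussian description, we have replaced the two divergences of the spherical frequency shift
by the finite expressions (\ref{res1}) and (\ref{res2}). We have also answered the question of true
resonances raised in Ref.~\cite{vbap}. Spherical motion is bounded for all driving frequencies and
initial states if and only if $q<p$. A sufficiently elongated condensate driven at $\Omega=2$ absorbs
energy indefinitely, while its axial width stays close to equilibrium.

These results suggest comparing the two geometries at equal modulation depth. In the elongated trap
the signature would be a squared radial amplitude that rises linearly in time, with slope close to
$2q/u_{z0}$, for as long as the condensate keeps its Gaussian shape.

\end{document}
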